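\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\declaretheoremstyle[bodyfont=\slshape]{slanted}
\swapnumbers
\declaretheorem[name=Definition,style=definition,qed=$\dashv$,numberwithin=section]{dfn}
\declaretheorem[name=Theorem,style=slanted,sibling=dfn]{tm}
\declaretheorem[name=Lemma,style=slanted,sibling=dfn]{lem}
\declaretheorem[name=Remark,style=definition,sibling=dfn]{rem}
\swapnumbers
\declaretheoremstyle[headfont=\scshape]{casestyle}
\declaretheorem[name=Case,style=casestyle]{case}

\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Tb}{\bar{\mathcal{T}}}
\newcommand{\Ub}{\bar{\mathcal{U}}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{cr}}
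\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\rSigma}{\mathrm{r}\Sigma}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}

\begin{document}

\title{Rule conversion for $\lambda$-indexed mice\\ via derived extenders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a premouse with Jensen's $\lambda$-indexing. By a theorem of
Schlutzenberg, the iteration strategies for $M$ under the standard rules
correspond bijectively to those under either of two versions of the
Mitchell-Steel rules. We give a shorter proof. Two trees are built side by side,
each model of the first is read off from a single iteration map of the second,
and the correspondence between their branches reduces to matching brackets.
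The argument treats all exchange ordinals between $\nu(E)$ and $\lambda(E)$
at once.
\end{abstract}

\section{Introduction}

An extender $E$ on the sequence of a $\lambda$-indexed premouse
(a \emph{J-premouse}) has two natural measures of size: the image $\lambda(E)$
of its critical point, and the supremum $\nu(E)$ of its generators. Either can
serve as the exchange ordinal of $E$ in an iteration tree. The standard
\emph{J-rules} use $\lambda(E)$, and the \emph{weakly-MS-rules} use $\nu(E)$, as
Mitchell and Steel do for their own premice \cite{fsit}. The
\emph{lifting-MS-rules} also use $\nu(E)$, but precede each chosen extender by
finitely many longer ones. Trees of this third kind can be lifted to a
background universe whose extenders certify $E$ only up to $\nu(E)$.

Fuchs \cite{fuchs1,fuchs2} translated between the two indexings, for both mice
and strategies, with rules of Mitchell-Steel type on both sides. The passage to
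J-rules is due to Schlutzenberg \cite[Theorem 2.8]{source}: the three rules give
the same notion of iterability, their strategies are in bijection, and trees via
corresponding strategies can be translated locally. He applied this to obtain a
background construction of J-mice which inherits Woodin cardinals. His proof is
written out for J-rules and lifting-MS-rules, and the weakly-MS case is described
as similar.

This note gives a shorter proof of the conversion theorem, for all three rules
(Theorem \ref{tm:main}). The proof in \cite{source} decomposes each extender of
the J-tree into a nested, possibly transfinite, composition of extenders of the
other tree, and carries these decompositions through an induction. To recover a
branch of the J-tree it distinguishes two cases, and in each builds the branch by
successive attempts. Here no extender is decomposed. We attach to each stage a
finite set of \emph{pending} stages, and describe the current model of the J-tree
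by one formula, using the iteration map which starts at the last pending stage
(Lemma \ref{lem:main}). A branch is then recovered by taking those stages at
which nothing is pending except what stays pending forever (Lemma
\ref{lem:branches}). Of the exchange ordinals we use only that they lie between
$\nu(E)$ and $\lambda(E)$, so the weakly-MS case needs no separate argument.

Several ideas are taken from \cite{source}: padding the two trees so that they
share their exchange ordinals, finishing a tree by applying active extenders
(called \emph{unravelling} there), the estimate on generators in Lemma
\ref{lem:nu}, and the descending sequence in Lemma \ref{lem:branches}.
Lemma \ref{lem:ult} is a standard calculation. It takes the place of the
associativity of extenders \cite[Lemma 2.27]{extmax}, and its hypothesis is a
form of the boundedness condition of \cite[\S2]{fullnorm}. We prove all of this
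below, assuming only basic fine structure.

\subsection{Notation}

\emph{Premouse} means J-premouse, as in \cite{zeman}. For fine structure and
degree $k$ ultrapowers, $k\leq\om$, see \cite{fsit,steel}. We write $F^N$ for the
active extender of $N$, $\es_+(N)$ for its extender sequence including $F^N$,
$N^\pv$ for $N$ without $F^N$, and $N||\alpha$ for $(N|\alpha)^\pv$.

Let $E\in\es_+(N)$ have index $\lh(E)$ and critical point $\kappa=\crit(E)$. Put
$P=\ex(E)=N|\lh(E)$. We identify $E$ with the restriction of its ultrapower map
to $\pow(\kappa)\cap P$. As usual, $\nu(E)$ is the larger of $\kappa^{+P}$ and
the strict supremum of the generators of $E$. Recall that
$P^\pv=\Ult_0(P||\kappa^{+P},E)$, that $\lambda(E)$ is the largest cardinal of
$P$ and a limit cardinal there, and that $\rho_1^P\leq\nu(E)\leq\lambda(E)$.
Since proper segments are sound,
\begin{equation}\label{eq:card}
\text{if }\ex(E)\pins N\text{ and }\theta\leq\lh(E)
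\text{ is a cardinal of }N\text{, then }\theta\leq\nu(E).
\end{equation}
In particular, cardinals of $N$ do not index extenders.

Degree $k$ iteration maps $j:N\to N'$ are $k$-embeddings, so they are
$\Sigma_1$-elementary and $j[\rho_k^N]\subseteq\rho_k^{N'}$. \L o\'s's theorem
does not require the ultrapower to be wellfounded. We take wellfounded parts to
be transitive, and equations between illfounded structures are meant up to
isomorphism. An unqualified \emph{drop} is a drop in model, and a
\emph{putative} tree may have an illfounded last model.

\section{Iteration rules for J-mice}

Fix $m\leq\om$ and an $m$-sound premouse $M$.

\begin{dfn}
To apply $E$ \emph{maximally} to a model $R$ of degree $d$ is to form
$\Ult_k(N,E)$, where $N\ins R$ is longest such that $E$ measures exactly the
subsets of $\crit(E)$ in $N$, and $k$ is largest such that $\crit(E)<\rho_k^N$,
subject to $k\leq d$ if $N=R$. The result has degree $k$.

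An \emph{exchange rule} is a function $\eps$ on extenders with
$\nu(E)\leq\eps(E)\leq\lambda(E)$. A tree on $M$, starting at degree $m$, is
\emph{$\eps$-$m$-maximal} iff its extenders $E_\alpha$ have increasing indices,
and each $E_\alpha$ is applied maximally to $M_\beta$ for the least $\beta$ with
$\crit(E_\alpha)<\eps(E_\beta)$. For $\eps=\lambda$ these are the
\emph{J-$m$-maximal} trees, and for $\eps=\nu$ the \emph{weakly-MS-$m$-maximal}
trees.
\end{dfn}

The models of such trees agree in the familiar way.

\begin{lem}\label{lem:agree}
If $\alpha<\beta$ in an $\eps$-$m$-maximal tree, then $\lh(E_\alpha)<\OR^{M_\beta}$
is a cardinal of $M_\beta$, and $M_\beta||\lh(E_\alpha)=\ex(E_\alpha)^\pv$.
\end{lem}
\begin{proof}
Successor steps follow from coherence as usual. At limits we need the critical
points along the branch to pass each earlier $\lh(E_\alpha)$. For this it is
enough to find $n\geq1$ with $\nu(E_{\alpha+n})\geq\lh(E_\alpha)$. If some
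$E_{\alpha+n}$ is not the active extender of its model, use (\ref{eq:card}).
Otherwise take $n\geq 1$ with $\crit(E_{\alpha+n+1})\geq\crit(E_{\alpha+n})$. The
former critical point is in the range of the ultrapower map by $E_{\alpha+n}$, so
it is at least $\lambda(E_{\alpha+n})\geq\lh(E_\alpha)$.
\end{proof}

\begin{dfn}
For $G,E\in\es_+(N)$, say that $G$ \emph{covers} $E$ iff $\lh(E)<\lh(G)$ and
$\ex(G)$ has a cardinal $\theta$ with $\nu(G)<\theta\leq\lh(E)$. Let $D(N,E)$
list the covers of $E$ in order of decreasing index, followed by $E$.
\end{dfn}

By (\ref{eq:card}), such a $\theta$ satisfies $\nu(G)<\theta\leq\nu(E)$. So
covering is transitive. Of two covers of $E$, the longer covers the shorter, and
hence has the smaller $\nu$. So $D(N,E)$ is a finite sequence
$\langle G_0,\ldots,G_n\rangle$, along which $\nu$ increases, and
$D(N,G_i)=\langle G_0,\ldots,G_i\rangle$.

\begin{rem}
$D(N,E)$ is the \emph{reverse-e-dropdown} of \cite{source}. To form the latter,
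one sets $N_0=\ex(E)$, lets $N_{i+1}\ins N$ be the next segment which either is
$N$ or has smaller $\rho_\om$ than $N_i$, and lists $E$ together with those
$F^{N_{i+1}}$ such that $\nu(F^{N_{i+1}})<\rho_\om^{N_i}$. Indeed, given $G$
longer than $E$, let $\rho$ be the least $\rho_\om^R$ for
$\ex(E)\ins R\pins\ex(G)$. This is the cardinality of $\lh(E)$ in $\ex(G)$, so
$G$ covers $E$ iff $\nu(G)<\rho$. If so, then $\ex(G)$ is some $N_{i+1}$, as
$\rho_1^{\ex(G)}\leq\nu(G)$. And whenever $\ex(G)=N_{i+1}$, we have
$\rho=\rho_\om^{N_i}$.
\end{rem}

\begin{dfn}
A \emph{lifting-MS-$m$-maximal} tree on $M$ starts at degree $m$ and is built in
finite \emph{blocks}. At the start of a block, with current model $N$, one
chooses $E\in\es_+(N)$ longer than the last extender of each earlier block. The
block uses the extenders of $D(N,E)$ in order. Each $E_\alpha$ is applied
maximally to $M_\beta$ for the least $\beta$ with $\crit(E_\alpha)<\nu(E_\beta)$.
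(The tree determines its blocks, since indices fall within a block and rise on
passing to the next.)

For each kind of tree, an \emph{$(m,\Omega+1)$-strategy} is a winning strategy
for player II in the usual game. Player I chooses the extenders or blocks, II
chooses cofinal branches at limits $\leq\Omega$, and II loses if some model is
undefined or illfounded. Strategies which allow the same trees are identified.
\end{dfn}

The cases $\eps=\lambda$ and $\eps=\nu$ of the following give Schlutzenberg's
theorem.

\begin{tm}\label{tm:main}
Let $\Omega$ be an uncountable regular cardinal and $\eps$ an exchange rule.
There is a bijection $\Lambda\mapsto\Sigma$ from the
$\eps$-$(m,\Omega+1)$-strategies for $M$ to its
lifting-MS-$(m,\Omega+1)$-strategies. In particular, J-, weakly-MS- and
lifting-MS-$(m,\Omega+1)$-iterability are equivalent, and the strategies of any
two of these kinds are in bijection.

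The bijection comes from a translation of trees, computed in either direction by
recursion along the given tree, without reference to a strategy. For
corresponding $\Lambda$ and $\Sigma$:
\begin{enumerate}
\item\label{tm:limit} For limit $\theta\leq\Omega$, the translation is a
bijection between the trees of length $\theta$ via $\Lambda$ and those via
$\Sigma$. It commutes with restriction to limit lengths, and matches the branches
chosen by $\Lambda$ and $\Sigma$.
\item\label{tm:succ} It maps the trees via $\Sigma$ of successor length
$<\Omega$ injectively to such trees via $\Lambda$, and each of the latter has a
finite extension in the range. Corresponding trees have the same last model and
degree. One main branch drops iff the other does, and if neither drops then the
iteration maps are equal.
\end{enumerate}
\end{tm}

\section{Tree conversion}

Fix $\eps$. We first explain the idea. Suppose that a lifting-MS-tree applies an
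extender with critical point $\kappa$ to $N$, and continues along a branch using
critical points below the current image of $\kappa$. The resulting map $j$ is
still the ultrapower map of one short extender, namely $j\rest\pow(\kappa)$. The
$\eps$-tree may lag behind, holding only the premouse
\[ \big(j(N||\kappa^{+N}),\ j\rest\pow(\kappa)\big). \]
It catches up when it applies the active extender of this premouse. We think of
an application in the lifting-MS-tree as opening a bracket, and of an application
in the $\eps$-tree as closing one. Brackets are matched along the branches of the
lifting-MS-tree.

\begin{dfn}\label{dfn:run}
A \emph{run} consists of padded trees $\Tt,\Uu$ of the same length, with models
$Q_t$ and $U_t$ respectively, and finite sets $S_t\subseteq t$ of \emph{pending}
stages. Each non-final stage $t$ is either \emph{opening} or \emph{closing}, and
has an extender $E_t\in\es_+(Q_t)$. We begin with $Q_0=U_0=M$, at degree $m$, and
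$S_0=\emptyset$.

The stages are grouped into \emph{rounds}, which start at $0$, at limits, and
just after closing stages. At the start $t$ of a round one chooses
$E\in\es_+(Q_t)$ longer than $E_r$ for every closing $r<t$. Let
$G_0,\ldots,G_{n-1}$ list $D(Q_t,E)$, omitting $F^{Q_t}$ if $S_t\neq\emptyset$.
For $i<n$, stage $t+i$ is opening and $E_{t+i}=G_i$. Stage $t+n$ is closing and
$E_{t+n}=E$. The round is \emph{idle} iff $n=0$. A run may stop in mid-round.

Let $\kappa_t=\crit(E_t)$. Let $\eps_t=\nu(E_t)$ for opening $t$, and
$\eps_t=\eps(E_t)$ for closing $t$. Let $p(t)$ be the least $r\leq t$ with
$\kappa_t<\eps_r$. Write
\[ r\sqsubseteq t\iff r\leq^\Uu t,\ \ (r,t]_\Uu\text{ has no drop, and }S_r=S_t. \]
The run develops as follows.
\begin{enumerate}[label=(\alph*)]
\item If $t$ is opening, $\Uu$ applies $E_t$ maximally to $U_{p(t)}$. If this
drops then $S_{t+1}=\{t\}$, and otherwise $S_{t+1}=S_{p(t)}\cup\{t\}$. In $\Tt$
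we put $\pred^\Tt(t+1)=t$ and $Q_{t+1}=\ex(E_t)$, at degree $0$. This counts as
a drop iff $Q_{t+1}\neq Q_t$.
\item If $t$ is closing, $\Tt$ applies $E_t$ maximally to $Q_{p(t)}$, and
$S_{t+1}=S_t\setminus\{\max S_t\}$. In $\Uu$ we put $\pred^\Uu(t+1)=t$ and keep
the model and degree.
\item If $t$ is a limit, one chooses a \emph{thread}, that is, a cofinal subset
of $t$ linearly ordered by $\sqsubseteq$. Then $[0,t)_\Tt$ and $[0,t)_\Uu$ are
the branches it generates, and $S_t$ is the common value of $S_r$ on the thread.
\end{enumerate}
We require $Q_t$ to be wellfounded at non-final stages, and $U_t$ at opening
stages.
\end{dfn}

For example, let $\eps=\lambda$, and let the first two rounds choose extenders
$E,E'$ without covers, with $\nu(E)\leq\crit(E')<\lambda(E)$. Suppose $\Uu$ does
not drop. Then $p(2)=1$, and $S_1,\ldots,S_4$ are $\{0\}$, $\emptyset$,
$\{0,2\}$, $\{0\}$. We have $Q_4=\Ult_0(\ex(E),E')$, and one idle round gives
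$S_5=\emptyset$ and $Q_5=U_3$.

Some facts are immediate from the definition. If $t$ is closing, then
$S_t\neq\emptyset$ and $E_t=F^{Q_t}$. If $t$ is opening and $S_t\neq\emptyset$,
then $E_t\neq F^{Q_t}$. There are never infinitely many consecutive stages of the
same kind, so an illfounded $U_t$ can be followed only by finitely much padding.
Each $s\in S_t$ is an opening stage with $s+1\leq^\Uu t$, and by induction,
\begin{equation}\label{eq:nest}
r\leq^\Uu t\implies S_t\cap r\text{ is an initial segment of }S_r.
\end{equation}
So if $s\in S_t$, then $s$ is pending throughout $[s+1,t]_\Uu$, there is no drop
in $(s+1,t]_\Uu$, and $S_t\cap(s+1)=S_{s+1}$.

We must also check that the extenders fit the models to which they are applied,
and that threads are chains of $\Tt$. This is contained in Lemmas \ref{lem:T}
and \ref{lem:main}, which are proved together by induction on the length of the
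run.

\begin{lem}\label{lem:T}
In any run:
\begin{enumerate}
\item\label{T:tree} Contracting each finished round to one step turns $\Tt$ into
a putative $\eps$-$m$-maximal tree $\Tb$, whose nodes are the starts of rounds.
A branch between such nodes drops in $\Tb$ iff it drops in $\Tt$.
\item\label{T:agree} If $r\leq t$ and $\kappa<\eps_r$, then $\ex(E_r)$ and
$\ex(E_t)$ compute the same value $\tau$ for $\kappa^+$, they agree below
$\tau$, and $\tau<\lambda(E_r)$.
\end{enumerate}
\end{lem}
\begin{proof}
Within a round, each extender covers or equals the later ones. So there $\eps_r$
is non-decreasing and part \ref{T:agree} holds. If $t$ is in a later round than
$r$, pass from $r$ to the closing stage of its round, and apply Lemma
\ref{lem:agree} to $\Tb$.

For part \ref{T:tree}, let $t$ be closing, $r=p(t)$, and $r_0$ the start of the
round containing $r$. By the monotonicity just noted, $r_0$ is the predecessor
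which $\eps$ prescribes. If $r>r_0$, then $Q_r=\ex(E_{r-1})\ins Q_{r_0}$ and
$\rho_1^{Q_r}\leq\eps_{r-1}\leq\kappa_t$. So applying $E_t$ maximally to
$Q_{r_0}$ is the same as applying it maximally to the degree $0$ model $Q_r$.
\end{proof}

The next lemma contains all the ultrapower calculations we need.

\begin{lem}\label{lem:ult}
Let $N$ be a $k$-sound premouse.
\begin{enumerate}
\item\label{ult:local} Let $j:N\to\Ult_k(N,F)$ be the ultrapower map of a short
extender $F$. Let $\mu$ be a cardinal of $N$ with $\crit(F)\leq\mu<\rho_k^N$ and
$\mu^{+N}<\OR^N$, and let $H=N||\mu^{+N}$. Then $\Ult_0(H,F)=j(H)$, with
ultrapower map $j\rest H$. If $(H,G)$ is an active premouse and
$\crit(G)<\crit(F)$, then $\Ult_0((H,G),F)=(j(H),j\circ G)$.
\item\label{ult:derived} Let $\langle N_\alpha\rangle_{\alpha\leq\theta}$, where
$\theta>0$, be obtained from $N_0=N$ by degree $k$ ultrapowers with short
extenders $G_\alpha$ and by direct limits, with maps $j_\alpha:N\to N_\alpha$.
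Let $\kappa=\crit(G_0)$. Suppose that $N_\alpha$ is wellfounded and
$\kappa<\crit(G_\alpha)<j_\alpha(\kappa)$ for $0<\alpha<\theta$, and that
$j_\theta(\kappa)$ is in the wellfounded part of $N_\theta$. Then
$N_\theta=\Ult_k(N,j_\theta\rest\pow(\kappa))$, with ultrapower map $j_\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
The functions used in a degree $k$ ultrapower are elements of the model if $k=0$,
and otherwise are given by $\rSigma_k$ Skolem terms with parameters.

Part \ref{ult:local}: Let $f:[\crit(F)]^n\to H$ be such a function. Replacing
each value by the least subset of $\mu$ which codes it, we code $f$ by a subset
of $\mu$. As $\mu<\rho_k^N$, this set is in $N$, hence in $H$, and so $f\in H$.
This gives the first assertion. The active extender of $\Ult_0((H,G),F)$ is the
union of the sets $j(G\rest x)$, where $x\in H$ is a subset of the domain of $G$
of size $\leq\crit(G)$ in $H$. Since $\crit(G)<\crit(F)$, we have
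$j(G\rest x)=(j\circ G)\rest x$.

Part \ref{ult:derived}: We claim that for $\alpha>0$, each element of $N_\alpha$
has the form $j_\alpha(f)(a)$, where $a\in[j_\alpha(\kappa)]^{<\om}$ and
$f:[\kappa]^{|a|}\to N$ is a function as above. This is clear for $\alpha=1$, and
it passes to limits. An element of $N_{\alpha+1}$ has the form $i(g)(b)$, where
$i:N_\alpha\to N_{\alpha+1}$ is the ultrapower map and
$b\subseteq i(\crit(G_\alpha))<j_{\alpha+1}(\kappa)$. Write $g$, or its
parameter if $k>0$, as $j_\alpha(f)(a)$. Substituting gives the required form,
with support $i(a)\cup b$. Now by \L o\'s's theorem, the map
$[a,f]\mapsto j_\theta(f)(a)$ preserves atomic formulas and their negations, and
by the claim it is onto $N_\theta$.
\end{proof}

For an opening stage $s$, let $N_s\ins U_{p(s)}$ be the segment to which $E_s$ is
applied, and let $H_s=N_s||\kappa_s^{+N_s}$. For $s\in S_t$, let
$j_{st}:N_s\to U_t$ be the iteration map.

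\begin{lem}\label{lem:main}
At each stage $t$ of a run:
\begin{enumerate}
\item\label{main:model} If $S_t=\emptyset$, then $Q_t=U_t$, with the same degree.
If $s=\max S_t$, then $Q_t$ has degree $0$ and
\[ Q_t=\big(j_{st}(H_s),\ j_{st}\rest\pow(\kappa_s)\big). \]
In the latter case, therefore, $Q_t^\pv\pins U_t$, $\OR^{Q_t}$ is a cardinal of
$U_t$, and $\lambda(F^{Q_t})=j_{st}(\kappa_s)$.
\item\label{main:bound} If $s\in S_t$, then $(s+1,t]_\Uu$ has no drop in degree,
and $\kappa_s<\kappa_u<j_{s,p(u)}(\kappa_s)$ for each opening $u$ with
$u+1\in(s+1,t]_\Uu$. Hence $j_{ut}(\kappa_u)<j_{st}(\kappa_s)$ for $s<u$ in
$S_t$.
\item\label{main:order} $u\sqsubseteq t$ iff $u\leq^\Tt t$ and $(u,t]_\Tt$
contains neither a drop nor the successor of an opening stage. In that case
$i^\Tt_{ut}=i^\Uu_{ut}\rest Q_u$.
\end{enumerate}
\end{lem}
\begin{proof}
Stage $0$ is trivial. For the successor step, assume the lemma through $t$. Let
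$r=p(t)$ and $\tau=\kappa_t^{+\ex(E_t)}$. By Lemma \ref{lem:T}, $E_t$ measures
exactly the subsets of $\kappa_t$ in $\ex(E_r)$, and $\tau<\lambda(E_r)$. So by
part \ref{main:model} at $r$, we can apply $E_t$ maximally to either of $Q_r$ and
$U_r$. There is a drop iff $\tau$ is not a cardinal of the model, and the drop is
then to the level which collapses $\tau$. Using part \ref{main:model} again, we
get:
\begin{itemize}
\item[$(*)$] $E_t$ drops on $Q_r$ iff it drops on $U_r$. If it drops, or if
$S_r=\emptyset$, then both applications use the same segment and degree.
Otherwise $\kappa_t<\lambda(F^{Q_r})$.
\end{itemize}

\begin{case} The step from an opening stage $t$ to $t+1$.

We have $E_t\in\es_+(U_t)$ by part \ref{main:model}. As $Q_{t+1}=\ex(E_t)$, part
\ref{main:model} at $t+1$ is Lemma \ref{lem:ult}(\ref{ult:local}) with
$\mu=\kappa_t$. In part \ref{main:order}, both sides fail for all $u\leq t$. For
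part \ref{main:bound}, we may assume that $E_t$ does not drop and $s\in S_r$. Let
$k$ be the degree of $U_r$. Since $s<r=p(t)$, by $(*)$ and induction,
\begin{equation}\label{eq:bound}
\kappa_s<\eps_s\leq\kappa_t<\lambda(F^{Q_r})\leq j_{sr}(\kappa_s)<\rho_k^{U_r}.
\end{equation}
This gives the required bounds, and shows that the degree does not drop.
\end{case}

\begin{case} The step from a closing stage $t$ to $t+1$.

Part \ref{main:bound} is inherited. Let $s=\max S_t$, $j=j_{st}$, and $k$ be the
degree of $U_t$. Then $E_t=F^{Q_t}=j\rest\pow(\kappa_s)$ has the same domain as
$E_s$, so $p(s)=p(t)=r$. By part \ref{main:bound} and Lemma
\ref{lem:ult}(\ref{ult:derived}),
\[ U_{t+1}=U_t=\Ult_k(N_s,E_t),\quad\text{with ultrapower map }j. \]
If $E_s$ dropped or $S_r=\emptyset$, then $S_{t+1}=\emptyset$, and by $(*)$ this
ultrapower is $Q_{t+1}$. Otherwise $S_{t+1}=S_r\neq\emptyset$, $N_s=U_r$ and
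$j=i^\Uu_{r,t+1}$. By (\ref{eq:bound}) for the step at $s$, Lemma
\ref{lem:ult}(\ref{ult:local}) applies with $\mu=\lambda(F^{Q_r})$, and gives
\[ Q_{t+1}=\Ult_0(Q_r,E_t)=\big(j(Q_r^\pv),\ j\circ F^{Q_r}\big). \]
So part \ref{main:model} at $t+1$ follows from part \ref{main:model} at $r$.

For part \ref{main:order}, let $u\leq t$. Recall that $s$ is pending throughout
$[s+1,t]_\Uu$, but not at $t+1$. If $E_s$ dropped, then $\Tt$ drops at $t+1$, so
both sides fail. If not, then $S_{t+1}=S_r$, and each side holds of $(u,t+1)$ iff
it holds of $(u,r)$. Moreover, we have just seen that
$i^\Tt_{r,t+1}=j\rest Q_r$.
\end{case}

\begin{case} A limit stage $t$.

By part \ref{main:order} below $t$, the thread is a chain without drops in both
trees, and along it the maps of $\Tt$ are restrictions of those of $\Uu$. Since
$S_r=S_t$ for every $r$ in the thread, all three parts pass to the direct
limits.\qedhere
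\end{case}
\end{proof}

It remains to see that $\Uu$ obeys the lifting-MS-rules. The point is that
extenders of $U_t$ beyond $Q_t$ have large generators.

\begin{lem}\label{lem:nu}
Suppose that $S_t\neq\emptyset$, $U_t$ is wellfounded, $G\in\es_+(U_t)$ and
$\lh(G)>\OR^{Q_t}$. Then $\nu(G)>\lambda(F^{Q_t})$. So $G$ covers no extender of
index $<\OR^{Q_t}$.
\end{lem}
\begin{proof}
If $G\neq F^{U_t}$, use (\ref{eq:card}). Otherwise let $s=\min S_t$, $r=p(s)$ and
$N=N_s$, which is active. Since $S_{s+1}=\{s\}$, either $E_s$ dropped or
$S_r=\emptyset$. So by $(*)$ and Lemma \ref{lem:T}, $\ex(E_r)\ins N\ins Q_r$,
with $N\neq Q_r$ if $S_r\neq\emptyset$. Hence $r$ is opening. By the definition
of rounds, the only possible cover of $E_r$ in $\es_+(Q_r)$ is $F^{Q_r}$, and
that only if $S_r\neq\emptyset$. So $F^N$ does not cover $E_r$.

It follows that $\kappa_s<\nu(F^N)$. If $F^N=E_r$, this holds because $r=p(s)$.
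If $F^N\neq E_r$ and it failed, then $\kappa_s^{+N}<\lh(E_r)$ would witness that
$F^N$ covers $E_r$. As $\kappa_s$ is a cardinal of $N$, we conclude that $F^N$
has a generator $\gamma\geq\kappa_s$. Being a generator is $\Pi_1$, so
$j_{st}(\gamma)$ is a generator of $G$. By Lemma \ref{lem:main},
$\nu(G)>j_{st}(\kappa_s)\geq\lambda(F^{Q_t})$.
\end{proof}

\begin{lem}\label{lem:U}
Deleting the padding from $\Uu$ gives a putative lifting-MS-$m$-maximal tree
$\Ub$, with one block for each non-idle round.

Conversely, suppose that the run ends at a stage $t$ which is $0$, a limit, or
just after a non-idle round, and that $U_t$ is wellfounded. Then each legal
choice of a next block for $\Ub$ is realized by exactly one sequence of idle
rounds followed by a non-idle round (stopping if a model of $\Uu$ is illfounded).
\end{lem}
\begin{proof}
By Lemmas \ref{lem:main}(\ref{main:model}) and \ref{lem:nu}, a non-idle round
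which starts at $t$ and chooses $E$ opens exactly the extenders of $D(U_t,E)$.
The chosen extenders have increasing indices. To check predecessors, let $t$ be
opening, $r=p(t)$, and $u$ the least opening stage $\geq r$. Only padding
separates $r$ from $u$. If $r<u$, then $E_u\in\es_+(U_r)$ is longer than
$E_r=F^{Q_r}$, so $\kappa_t<\lambda(E_r)<\nu(E_u)$ by Lemma \ref{lem:nu}. Thus in
any case $u$ is the least opening stage with $\kappa_t<\nu(E_u)$, as required.

For the converse, let $E\in\es_+(U_t)$ be the choice for the next block. By the
assumption on $t$, it is longer than $E_r$ for all closing $r<t$. Play idle
rounds until reaching a stage $u$ with $S_u=\emptyset$ or
$\lh(E)\leq\OR^{Q_u}$. By Lemma \ref{lem:main}(\ref{main:model}), the models met
are wellfounded, $E\in\es_+(Q_u)$, and $\lh(E)\neq\OR^{Q_u}$ if
$S_u\neq\emptyset$. So $E$ can be chosen at $u$, giving a non-idle round. With
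fewer idle rounds $E$ is not available, and with more it is too short.
\end{proof}

\section{Strategy conversion}

In a run of limit length $\theta$, each interval $[\eta,\eta+\om)\subseteq\theta$
contains infinitely many stages of both kinds. So $\Tb$ and $\Ub$ also have
length $\theta$. We identify their cofinal branches with those of $\Tt$ and
$\Uu$. This preserves limit models, and whether there are finitely many drops.

We will use the following consequence of Lemma \ref{lem:main}(\ref{main:order}):
\begin{itemize}
\item[$(**)$] An interval $(v,t]_\Tt$ without drops contains at most one
successor of an opening stage, and none if $S_t=\emptyset$.
\end{itemize}
For let $r+1$ be the first one. If $u+1$ were the second, then
$r+1\sqsubseteq u$, so $S_u\neq\emptyset$, so $E_u\neq F^{Q_u}$ and $\Tt$ would
drop at $u+1$. Hence $r+1\sqsubseteq t$, and $S_t=S_{r+1}\neq\emptyset$.

\begin{lem}\label{lem:branches}
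In a run of limit length:
\begin{enumerate}
\item\label{br:T} Each cofinal branch of $\Tt$ with finitely many drops is
generated by a thread.
\item\label{br:U} Each cofinal wellfounded branch of $\Uu$ is generated by a
thread.
\item\label{br:unique} Two threads generate the same branch of $\Tt$ iff they
generate the same branch of $\Uu$, and then they have the same pending set.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{br:T}: By $(**)$ and Lemma \ref{lem:main}(\ref{main:order}), a tail of
the branch is a thread.

Part \ref{br:U}: For a cofinal branch $c$ of $\Uu$, let $S_c$ be the set of
stages which are pending at cofinally many $r\in c$. Suppose $c$ is wellfounded,
and for $s\in S_c$ let $j_{sc}$ be the map from $N_s$ into the limit model. By
Lemma \ref{lem:main}(\ref{main:bound}), the ordinals $j_{sc}(\kappa_s)$ decrease
as $s$ increases. So $S_c$ is finite. Fix $r_0\in c$ above all elements of $S_c$
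and all drops of $c$. We claim that
\[ B=\{r\in c\mid r\geq r_0\text{ and }S_r=S_c\} \]
is cofinal, and hence is a thread generating $c$.

Let $r\in c$ with $r\geq r_0$. By (\ref{eq:nest}), $S_c$ is an initial segment of
$S_r$. If $r\notin B$, let $s=\min(S_r\setminus S_c)$, and let $u\in c$ be least
above $r$ with $s\notin S_u$. Neither a limit stage nor an opening step without a
drop can remove $s$. So $u$ follows a closing stage, at which $s$ was the largest
pending stage. Therefore $S_u=S_r\cap s=S_c$, and $u\in B$.

Part \ref{br:unique}: It suffices to find a thread which contains tails of both.
If they generate the same branch of $\Tt$, take a tail of that branch. If they
generate the same branch $c$ of $\Uu$, then by (\ref{eq:nest}) both have pending
set $S_c$, and we take the set $B$ above.
\end{proof}

Call a run with last stage $t$ \emph{complete} iff $S_t=\emptyset$. The
\emph{completion} of a run with last stage $t$ is formed by adding $|S_t|$
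closing steps. These are legal as long as the models of $\Tt$ are wellfounded.
Indeed, if the run stopped in mid-round just after opening $G_i$, we may regard
$G_i$ as the choice for that round, since its covers are the extenders which
precede it. Further idle rounds are then allowed by Lemma \ref{lem:agree}.
Completion leaves $\Ub$ unchanged, and by Lemma \ref{lem:main}(\ref{main:model})
it extends $\Tb$ finitely to a tree with last model $U_t$.

\begin{proof}[Proof of Theorem \ref{tm:main}]
Consider the game in which player I chooses the rounds of a run, and II must
supply a thread at each limit $\leq\Omega$ and keep every $U_t$ wellfounded.
Threads which generate the same branches count as the same move. If II wins then
every $Q_t$ is wellfounded too, by Lemma \ref{lem:main}(\ref{main:model}). We
show that the winning strategies in this game correspond bijectively to the
iteration strategies of each kind.

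The moves of I are exactly the legal choices of a next extender for $\Tb$. So by
Lemma \ref{lem:branches}(\ref{br:unique}), a position is determined by $\Tb$. By
Lemmas \ref{lem:U} and \ref{lem:branches}(\ref{br:unique}), it is also determined
by $\Ub$, up to finitely many idle rounds at the end, and I can realize any legal
sequence of blocks. Limit stages have the same indices in all three games. Hence
a winning strategy yields an iteration strategy of each kind: copy the opponent's
moves into a run, and answer with the branch generated by the chosen thread.

Conversely, given a lifting-MS-strategy $\Sigma$, let II play a thread generating
$\Sigma(\Ub)$. There is one by Lemma \ref{lem:branches}(\ref{br:U}), and II wins
because $\Ub$ is via $\Sigma$.

Given an $\eps$-strategy $\Lambda$, let II play a thread generating
$\Lambda(\Tb)$, using Lemma \ref{lem:branches}(\ref{br:T}). We show by induction
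that each $U_t$ is wellfounded. If $t<\Omega$, stop the run at $t$ and form its
completion. This adds only finitely many steps to $\Tb$, so the resulting tree is
via $\Lambda$ and has wellfounded models. Its last model is $U_t$. Finally,
$U_\Omega$ is a direct limit of wellfounded models along a branch of uncountable
cofinality, so it is wellfounded.

Since at each limit either branch determines the other, these constructions are
inverse to the preceding ones. This gives the bijection $\Lambda\mapsto\Sigma$.

The translation pairs $\Tb$ with $\Ub$, for runs which have limit length or are
complete. Such a run is computed stage by stage from either tree, through
Definition \ref{dfn:run} and Lemmas \ref{lem:U} and \ref{lem:branches}, so part
\ref{tm:limit} follows. Part \ref{tm:succ} follows by taking completions and
using Lemma \ref{lem:main}(\ref{main:model}), except for its last sentence. For
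that, let $t$ be the last stage of a complete run. As $S_0=S_t$, the branch
$[0,t]_\Uu$ has no drop iff $0\sqsubseteq t$. By $(**)$ and Lemma
\ref{lem:main}(\ref{main:order}), this holds iff $[0,t]_\Tt$ has no drop, and
then $i^\Tt_{0t}=i^\Uu_{0t}$.
\end{proof}

\end{document}
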